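\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Be}{\mathsf B}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Asymptotically optimal gradient estimates]{Asymptotically optimal gradient estimates and universal bounds for the Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

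\begin{abstract}
We find the best constant in the local Cheng--Yau estimate and universal bound for $\Delta u+u^\alpha=0$ under a lower Ricci bound, to leading order as $\alpha$ increases to the Sobolev exponent. The result is uniform in the radius and the curvature bound, and the constant is asymptotically attained by the ground state of a ball in the model space. At the Sobolev exponent we prove a $\sup\times\inf$ inequality under a negative Ricci lower bound in dimensions $3$, $4$ and $5$, and show that none holds in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
The gradient estimate of Cheng and Yau \cite{CY} for positive harmonic functions depends on the manifold only through its dimension and a lower bound for its Ricci curvature. For the Lane--Emden equation
\begin{equation}\label{LE}
\Delta u+u^\alpha=0,
\end{equation}
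the Liouville theorem of Gidas and Spruck \cite{GS} suggests an estimate of the same kind for all $\alpha<p_S=\frac{n+2}{n-2}$. The quantity to be bounded is
\[
\E_u=\frac{|\nabla u|^2}{u^2}+u^{\alpha-1}.
\]
After partial results beginning with J.~Li \cite{Li}, this was achieved by Lu \cite{Lu}.

\begin{theorem*}[Lu]
Let $(\M^n,g)$ be complete with $\Ric\ge-Kg$, $K\ge0$, and let $\alpha<p_S$. Every positive solution of \eqref{LE} on $B(x_0,2R)$ satisfies $\sup_{B(x_0,R)}\E_u\le C(n,\alpha)(K+R^{-2})$.
\end{theorem*}

We assume $n\ge3$ throughout and put $\e=p_S-\alpha$. The constant must blow up as $\e\to0$. The proof in \cite{Lu} bounds it by a power of $1/\e$ whose exponent tends to $\frac{4(n-1)}{n-2}$.

Lu \cite{Lu2} extended the estimate to $\mathrm{RCD}^*$ spaces. Sun \cite{Sun} extended it to mixtures of powers, with a constant that is uniform on compact subintervals of $(1,p_S)$. For solutions defined on the \emph{whole} manifold and $K>0$, Sun also found the exact bound for $u$: the largest central value of a positive radial solution on hyperbolic space. For $\alpha=p_S$ and $\Ric\ge0$, He, Sun and Wang \cite{HSW} proved a Schoen-type $\sup\times\inf$ inequality with an unspecified constant, also for the $p$-Laplacian, and used it to classify entire solutions. These results leave the following question open.

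\begin{problem}\label{prob}
What is the best bound for a positive solution of \eqref{LE} at the center of a ball of radius $R$ when $\Ric\ge-Kg$? Is it given by the ground state of the ball of radius $R$ in the model space?
\end{problem}

The model space is the simply connected space of constant curvature $-k^2$, where $k^2=K/(n-1)$. By a ground state we mean a positive solution of \eqref{LE} that minimizes $\|\nabla\varphi\|_2/\|\varphi\|_{\alpha+1}$ among radial functions vanishing on the boundary.

Put $\nu=n-2$ and $\Be=\Gamma(n/2)^2/\Gamma(n)$. For $0<\e<1$ define $\Lambda_n=\Lambda_n(\e,K,R)$ by
\[
\Lambda_3=3\Big(\frac{32\,k\coth kR}{\pi\e}\Big)^2,\qquad
\Lambda_4=\frac{96R^{-2}+16K\log(1/\e)}{\e},
\]
and, for $n\ge5$, as the unique positive root of
\[
\e=\frac4{\nu\Be}\Big(\frac{n\nu}{\Lambda_nR^2}\Big)^{\nu/2}+\frac{4n^2K}{\nu(n-4)\Lambda_n}.
\]
When $K=0$ we read $k\coth kR$ as $1/R$. Our main results answer Problem \ref{prob} to leading order in $\e$, uniformly in $K$ and $R$.

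\begin{theorem}\label{main}
For every $\eta\in(0,1)$ there is $\e_0=\e_0(n,\eta)>0$ with the following property. Let $(\M^n,g)$ be complete with $\Ric\ge-Kg$, $K\ge0$, and let $0<p_S-\alpha=\e<\e_0$. If $u$ is a positive solution of \eqref{LE} on $B(x_0,R)$, then
\[
\Big(\frac{|\nabla u|^2}{u^2}+u^{\alpha-1}\Big)(x_0)\le(1+\eta)\,\Lambda_n(\e,K,R).
\]
\end{theorem}

\begin{theorem}\label{sharp}
For every $\eta\in(0,1)$ there is $\e_0=\e_0(n,\eta)>0$ such that, for all $K\ge0$, $R>0$ and $0<\e<\e_0$, a ground state $U$ of the model ball $B(o,R)$ satisfies
\[
U(o)^{\alpha-1}\ge(1-\eta)\,\Lambda_n(\e,K,R).
\]
\end{theorem}

In particular we obtain the optimal order of the constant in Lu's theorem.

\begin{corollary}\label{cor}
Under the hypotheses of Lu's theorem, and for $0<\e<\e_0(n)$,
\[
\sup_{B(x_0,R)}\E_u\le C(n)\Big(\frac{\e^{-2/(n-2)}}{R^2}+\sigma_n(\e)K\Big),\qquad
\sigma_n(\e)=\begin{cases}\e^{-2},&n=3,\\ \e^{-1}\log(1/\e),&n=4,\\ \e^{-1},&n\ge5.\end{cases}
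\]
For all such $\e$ and all $K,R$, the right side is attained up to a factor depending only on $n$.
\end{corollary}

The same argument reaches the exponent $p_S$ itself.

\begin{theorem}\label{crit}
Let $(\M^n,g)$ be complete with $\Ric\ge-Kg$, $K\ge0$, and let $u$ be a positive solution of \eqref{LE} on $B(x_0,R)$ with $\alpha=p_S$. Put $M=\E_u(x_0)^{\nu/4}\ge u(x_0)$ and $m=\inf_{B(x_0,R)}u$.
\begin{enumerate}
\item[(i)] If $n\in\{3,4,5\}$, then
\[
Mm\le C(n)\begin{cases}R^{-1}+\sqrt K,&n=3,\\ R^{-2}+K\log(e+M^2/K),&n=4,\\ R^{-3}+KM^{2/3},&n=5.\end{cases}
\]
\item[(ii)] If $K=0$, $n\ge3$, $\eta>0$ and $\E_u(x_0)R^2\ge C(n,\eta)$, then $Mm\le(1+\eta)(n\nu)^{\nu/2}R^{-\nu}$.
\end{enumerate}
\end{theorem}

The Euclidean bubbles show that the constant in (ii) is optimal. By Example \ref{ex}, the power $M^{2/3}$ in (i) is optimal, and for $n\ge6$ and $K>0$ the infimum need not tend to zero as $u(x_0)\to\infty$.

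\begin{remark}
For the Dirichlet solution on a Euclidean ball, the asymptotics in Theorem \ref{sharp} are due to Atkinson and Peletier \cite{AP}; see also \cite{BP}. Theorem \ref{main} assumes no boundary condition, energy bound, symmetry or volume lower bound. For a fixed smooth metric, $\sup\times\inf$ inequalities for Yamabe-type equations were proved by Li and Zhang \cite{LZ} and Bahoura \cite{Ba}, with constants depending on the metric.
\end{remark}

\begin{remark}
We do not prove the exact inequality $u(x_0)\le U(o)$ for all $1<\alpha<p_S$. It would be a nonlinear version of Cheng's eigenvalue comparison theorem, and its analogue for $R=\infty$ is Sun's theorem. Theorems \ref{main} and \ref{sharp} give it only up to a factor that tends to $1$ as $\alpha\to p_S$.
\end{remark}

\subsection{New contribution of the paper}
In Euclidean blow-up analysis, the height of a bubble is determined by a Pohozaev identity, which balances $\e$ against the regular part of the solution near the bubble. A lower Ricci bound provides no approximate dilation field with the accuracy this requires. We recover the balance, as an inequality with the exact coefficients, from the maximum principle.

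We use the $P$-function that goes back to Obata \cite{O} and Gidas--Spruck \cite{GS}, in the form of a power $Z$ of the energy density. Its differential inequality (Lemma \ref{Z}) and the localization by a concave function of $u$ appear in Sun \cite{Sun}. Shifting $u$ by a constant is Lu's idea \cite{Lu}. In the critical case with $\Ric\ge0$, He, Sun and Wang \cite{HSW} also pass from a bound for $P$ to a comparison with the bubble and then to level sets. Our point selection is a version of the doubling argument of \cite{PQS}, and our level-set identity is of the type used by Colding \cite{Co}.

Two steps are new. First, we compare $Z$ with an explicit function $\Psi(u)$ that solves a linear ordinary differential equation. Far from the center of a bubble, $\Psi(u)$ is close to $u+a_*$, and the constant $a_*$ carries the exact Pohozaev coefficients of $\e$ and $K$. Second, the weak Harnack inequality, summed over many scales, shows that $v=(u+a_*)^{-1/\nu}$ grows along its gradient lines almost as fast as the distance. If the theorem failed, comparison with the model Green function would force $v$ to lag behind the distance by a larger amount.

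\subsection{Notation and the organization of the paper}
We write $\fint$ for an average and $h_\pm=\max(\pm h,0)$. Differential inequalities for Lipschitz functions are meant weakly. We set
\[
\theta=\frac{\nu}{2(n-1)},\qquad\delta=\frac{\nu\e}{2n},\qquad c_1=\frac{\nu\Be}4,\qquad c_2=\frac{n\Be}{\nu(n-4)}\quad(n\ge5),
\]
so that $1-\delta=\nu(\alpha+1)/(2n)$. We always assume $0\le\e\le1/\nu$.

Section \ref{s2} introduces the auxiliary functions, and Section \ref{s3} contains the preliminary lemmas. Theorem \ref{main} is proved in Section \ref{s4}. Section \ref{s5} treats the critical equation and sharpness.

\section{Elliptic inequalities for the auxiliary functions}\label{s2}

If $u$ solves \eqref{LE} and $\lambda>0$, then $(n\nu\lambda^2)^{-1/(\alpha-1)}u$ solves
\begin{equation}\label{N}
\Delta u+Vu=0,\qquad V=n\nu u^{\alpha-1},
\end{equation}
in the metric $\lambda^2g$. The pair $(K,R)$ becomes $(K/\lambda^2,\lambda R)$, and $\lambda^{-2}\E_u$ becomes $\E:=|\nabla u|^2/u^2+V$. To \emph{normalize at $x$} means to choose $n\nu\lambda^2=\E_u(x)$. For a positive solution of \eqref{N} we define
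\[
b=u^{-1/\nu},\qquad P=|\nabla b|^2+\frac{u^{2/\nu-\e}}{1-\delta},\qquad
Z=uP^\theta=\Big(\frac{|\nabla u|^2}{\nu^2}+\frac{u^{\alpha+1}}{1-\delta}\Big)^\theta .
\]
The bubble $(1+|x|^2)^{-\nu/2}$ has $P\equiv1$. The chain rule gives
\begin{equation}\label{b2}
\Delta b^2=2n\big(|\nabla b|^2+u^{2/\nu-\e}\big)\ge2n(1-\delta)P .
\end{equation}

The next lemma is a case of \cite[Lemma 2.2]{Sun}. We include its proof because the exact coefficients matter.

\begin{lemma}\label{Z}
If $\Ric\ge-Kg$, then $\Delta Z+\V Z\ge0$, where
\[
\V=(1-\delta)V+2\theta K\frac{|\nabla b|^2}{P}\in[0,V+K].
\]
\end{lemma}

\begin{proof}
Put $f=Vu$, $F=uf/(\alpha+1)$, $H=|\nabla u|^2+2F=\nu^2Z^{1/\theta}$ and $S=\nabla^2u+fg$. Then $\operatorname{tr}S=(n-1)f$ and $\nabla H=2S\nabla u$. By Bochner's formula,
\[
\Delta H=2|S|^2-2(n-1)f^2+2\Ric(\nabla u,\nabla u).
\]
Choose an orthonormal frame with $\nabla u=|\nabla u|e_1$. The Cauchy--Schwarz inequality on $e_1^\perp$ gives
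\[
|S|^2-(n-1)f^2\ge\tfrac n{n-1}S_{11}^2-2fS_{11}+2\textstyle\sum_{i>1}S_{1i}^2 .
\]
Since $1-\theta=\frac n{2(n-1)}$, it follows that
\[
\Delta H-(1-\theta)\frac{|\nabla H|^2}H\ge\frac{4nF}{(n-1)H}S_{11}^2-4fS_{11}-2K|\nabla u|^2
\ge-\frac{(n-1)f^2}{nF}H-2K|\nabla u|^2 .
\]
The left side equals $H\Delta Z/(\theta Z)$. Finally, $\theta(n-1)f^2/(nF)=(1-\delta)V$ and $|\nabla u|^2/H=|\nabla b|^2/P$.
\end{proof}

We now construct the functions from which the barrier is built. For $t>0$ put $z=1-t^{2/\nu}$ and
\begin{gather*}
I_1(t)=\frac n2\int_0^1s^{\frac n2-1}(1-sz)^{\frac n2-1}ds,\qquad
I_2(t)=\frac z{2(n-1)}\int_0^1s^{\frac n2}(1-sz)^{\frac n2-3}ds,\\
\chi_i(t)=t\int_t^1\frac{I_i(s)}{s^2}\,ds,\qquad
\mathcal L\chi=\nu^2t^{2+2/\nu}z\,\chi''+n\nu t^{4/\nu}(\chi-t\chi').
\end{gather*}

\begin{lemma}\label{chi}
The functions $\chi_i$ are smooth on $(0,\infty)$, and
\[
\chi_i-t\chi_i'=I_i,\qquad\mathcal L\chi_1=n\nu t^{1+4/\nu},\qquad\mathcal L\chi_2=2\theta zt .
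\]
As $t\to0$, both $I_1$ and $\chi_1$ tend to $n\Be/2$. Both $I_2$ and $\chi_2$ equal $O(1/t)$ if $n=3$, $\frac16\log\frac1t+O(1)$ if $n=4$, and $c_2+o(1)$ if $n\ge5$.
\end{lemma}

\begin{proof}
The first identity is immediate and gives $t\chi_i''=-I_i'$. Hence $\mathcal L\chi_i=2\nu t^{4/\nu}(z\partial_z+\frac n2)I_i$. For any smooth $G$,
\[
\Big(z\partial_z+\frac n2\Big)\int_0^1s^{\frac n2-1}G(sz)\,ds=G(z).
\]
Here $G(z)=\frac n2t$ for $i=1$, and $G(z)=zt^{1-4/\nu}/(2(n-1))$ for $i=2$. This proves the other two identities. The asymptotics of $I_i$ follow by letting $z\to1$ and evaluating Beta integrals. Those of $\chi_i$ then follow from its definition.
\end{proof}

\section{Some preliminary lemmas}\label{s3}

\subsection{Two known estimates}
Let $\M$ be complete with $\Ric\ge-Kg$. Besides the Laplacian and Bishop--Gromov comparison theorems, we use the following two facts.

\begin{lemma}[{\cite[Lemma 3.3]{Lu}}]\label{crude}
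If $u>0$ solves \eqref{N} on $B(x,2r)$ with $1<\alpha\le p_S$, then
\[
\sup_{B(x,r)}|\nabla\log u|^2\le C(n)\Big(K+r^{-2}+\sup_{B(x,2r)}V\Big).
\]
\end{lemma}

\begin{lemma}[Weak Harnack inequality]\label{WH}
Let $Kr^2\le2$. If $w\ge0$ is Lipschitz on $B(x,4r)$ and $\Delta w\le F$ there, with $F\ge0$ bounded, then
\[
\fint_{B(x,r)}w\le C(n)\Big(\inf_{B(x,r)}w+r^2\Big(\fint_{B(x,4r)}F^n\Big)^{1/n}\Big).
\]
\end{lemma}

This is Moser's inequality \cite[Theorem 8.18]{GT}. Its constant depends only on $n$ by the local Sobolev and Poincar\'e inequalities; see \cite{SC}.

\subsection{Choice of the center}
For $K\ge0$, $R>0$ and $\Theta\in(0,1)$ define $a(K,R,\Theta)=a_R+a_K$, where
\[
(a_R,a_K)=\begin{cases}(k\coth kR,\ 0),&n=3,\\ \big(R^{-2},\ \frac K6\log\frac1\Theta\big),&n=4,\\ (R^{-\nu},\ c_2K),&n\ge5.\end{cases}
\]
The function $a$ is nondecreasing in $K$ and nonincreasing in $R$. The definition of $\Lambda_n$ says that
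\begin{equation}\label{bal}
c_1\e=a(K/\lambda^2,\lambda R,\e)\quad\text{when }n\nu\lambda^2=\Lambda_n(\e,K,R).
\end{equation}
Multiplying $\lambda$ by $h\ge1$ divides $a(K/\lambda^2,\lambda R,\e)$ by at least $h$.

Fix $\eta\in(0,1)$. Consider a sequence, indexed by $j$, of complete $n$-manifolds with $\Ric\ge-Kg$, positive solutions $u$ of \eqref{N} on closed balls $\overline B(x_0,R)$, and numbers $m$. All data except $n$ and $\eta$ may depend on $j$, which we omit from the notation. We call the sequence \emph{bad} if
\begin{enumerate}
\item[(B1)] $0\le m\le\inf_{B(x_0,R)}u$, and $\Theta:=c_1\e+m$ is positive and tends to $0$;
\item[(B2)] $\Theta\ge(1+\eta)\,a(K,R,\Theta)$;
\item[(B3)] $\E(x_0)=n\nu$, and $\E\le16n\nu$ on $B(x_0,R/2)$;
\item[(B4)] $m=0$, or $K=0$, or $n\le5$.
\end{enumerate}
We shall prove that no bad sequence exists. Until that proof is complete, $c$ and $C$ are positive constants depending only on $n$ and $\eta$, the symbol $o(1)$ refers to $j\to\infty$, and all statements are for large $j$. Put $\rho=\Theta^{-1/\nu}$. By (B1) and (B2),
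\begin{equation}\label{size}
\rho\le R,\qquad\e+K\le C\Theta,\qquad K\rho^2\le2,\qquad K\rho^2\to0\ \text{ if }n\ge4 .
\end{equation}

\begin{lemma}\label{center}
After rescaling a bad sequence and passing to smaller balls $B(o,R)$, we may assume that \textup{(B1)} holds on $B(o,R)$, that \textup{(B2)} holds with $\eta/2$ in place of $\eta$, and that
\begin{equation}\label{P}
P(o)=1,\qquad P\le1+C\omega\quad\text{and}\quad c\le b\le C(1+d)\quad\text{on }B(o,c\rho).
\end{equation}
Here $d=d(o,\cdot)$ and $\omega=((1+d)/\rho)^{\nu/n}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By (B3), $u+|\nabla\log u|\le C$ on $B(x_0,R/2)$. Lemma \ref{crude}, applied with a large fixed $r$, shows that $u\ge c$ at some point within bounded distance of $x_0$. Hence $u(x_0)\ge c$. At $x_0$ we then have $P=|\nabla b|^2+u^{2/\nu}+o(1)$ and
\[
n\nu=\E=\nu^2u^{2/\nu}|\nabla b|^2+n\nu u^{4/\nu}+o(1)\le n\nu P^2+o(1).
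\]
Thus $P(x_0)\ge1-o(1)$.

\emph{Step 2.} Let $T=T(n)$ be large and $\tau=\tau(n,\eta)<1/4$ small; both are fixed below. Put $N=\tau\rho$, $A=(T/N)^\nu$ and
\[
\psi=(u^{1/n}+A^{1/n})^n,\qquad y=(u/\psi)^{1/n},\qquad q=Z/\psi,\qquad\varphi=1-d(x_0,\cdot)^2/N^2 .
\]
Then $\nabla\log\psi=y\nabla\log u$ and $\Delta\psi/\psi=-yV-(1-\frac1n)y(1-y)|\nabla\log u|^2$. By Lemma \ref{Z},
\[
\frac{\Delta q+2\langle\nabla\log\psi,\nabla q\rangle}q\ge\tfrac23y(1-y)|\nabla\log u|^2-(1-y)V-K .
\]
Let $o$ be a maximum point of $\varphi^{2\theta}q$ on $B(x_0,N)$. Since $A\to0$, the maximum is at least $q(x_0)\ge1-o(1)$.

We have $KN^2\le1$. Laplacian comparison, with Calabi's support functions at the cut locus, gives $|\nabla q|/q\le C/(N\varphi)$ and $\Delta q/q\le C/(N\varphi)^2$ at $o$. By Young's inequality, at $o$,
\[
y\,\E\le4V+\frac C{((1-y)N\varphi)^2}\le4V+\frac{C\psi^{2/\nu}}{T^2\varphi^2}.
\]
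In the last step we used $(1-y)^{-2}=(\psi/A)^{2/n}\le(\psi/A)^{2/\nu}$. On the other hand, $\varphi^{2\theta}q\ge1/2$ at $o$ and $1/\theta=2+2/\nu$, so
\[
y\,\E\ge c\,yu^{-2}Z^{1/\theta}\ge c\,y(\psi/u)^2\psi^{2/\nu}\varphi^{-2}\ge c\,\psi^{2/\nu}\varphi^{-2}.
\]
These constants depend only on $n$. For $T$ large we obtain $\psi^{2/\nu}\varphi^{-2}\le CV\le C\psi^{4/\nu-\e}$ at $o$. As $\psi\le C$, this forces $\varphi(o)\ge c$ and $\psi(o)\ge c$, hence $u(o)\ge c$. With (B3) we get
\[
1-o(1)\le q(o)\le P(o)^\theta\le C .
\]

\emph{Step 3.} Since $\varphi(o)\ge c$, maximality gives $q\le q(o)(1+Cd/N)$ for $d\le cN$. There $Z\le C(u+A)$, so $(u+A)^{-1/\nu}$ has bounded gradient. Therefore $u\ge c(1+d)^{-\nu}$ on $B(o,c\rho)$, after decreasing $c$. This gives $\psi/u\le1+C\omega$, and so $P\le P(o)(1+C\omega)$.

Now replace $g$ by $h^2g$ and $u$ by $h^{-2/(\alpha-1)}u$. This preserves \eqref{N} and divides $P$ by $h^{2-4/(\nu(\alpha-1))}$, where the exponent tends to $1$. Choose $h$ so that $P(o)=1$. Then $1-o(1)\le h\le C$. The new data are $K/h^2$, $h(1-\tau)R$ and $h^{-2/(\alpha-1)}m$.

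The new value $\Theta'$ is comparable to $\Theta$. It satisfies $\Theta'\ge(1-o(1))h^{-\nu/2}\Theta$, and $\Theta'=\Theta$ if $m=0$. The new value of $a$ satisfies
\[
a'\le(1+o(1))(1-\tau)^{-\nu}h^{-\gamma}a,
\]
where $\gamma=\nu$ if $K=0$, and $\gamma=\min(\nu,2)$ otherwise. If $m\ne0$, then $\gamma\ge\nu/2$ by (B4). So $\Theta'\ge(1+\eta/2)a'$ in all cases, provided $\tau$ is small.
\end{proof}

From now on we work with the sequence given by Lemma \ref{center}, for which \eqref{size} still holds. We write $B_r=B(o,r)$. With $\mu=\eta/18$ we have
\begin{equation}\label{gap}
\Theta-a_R-a_K\ge6\mu\Theta .
\end{equation}

\subsection{The barrier}
Define
\[
\chi=\delta\chi_1-(1+\mu)K\chi_2-\mu\Theta,\qquad\Psi=u+\chi(u),\qquad W_\beta=(1+\beta)\Psi-Z .
\]

\begin{lemma}\label{barrier}
There are constants $\kappa,s_0\in(0,1)$ such that the following hold on $\overline B_{s_0\rho}$.
\begin{enumerate}
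\item[(i)] $|\Psi/u-1|+\Theta/u\le C\omega\le1/2$ and $Z/\Psi\le1+C\omega$.
\item[(ii)] Let $\beta\ge0$. On the set $\{W_\beta<2\kappa u\}$ we have $P\ge1/2$ and $\Delta W_\beta\le-\V W_\beta$. Consequently $\widetilde W_\beta=\min(W_\beta,\kappa u)$ satisfies $\Delta\widetilde W_\beta\le\V\,(W_\beta)_-$.
\item[(iii)] Every sphere $\partial B_r$ with $0<r\le s_0\rho$ contains a point where $Z\ge(1-C\Theta)\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{chi}, (B2) and \eqref{size}, for $\Theta\le t\le C$ we have
\begin{equation}\label{chib}
|\chi|+|\chi-t\chi'|\le C\Theta,\qquad t^{2+2/\nu}|\chi''|\le C(\Theta t^{4/\nu}+Kt).
\end{equation}
The second bound follows from the formula for $\mathcal L\chi$ when $z\ge1/2$, and from smoothness when $z\le1/2$. Now (i) follows from \eqref{P} and \eqref{chib}.

We claim that there is a constant $\eta_1\in(0,1/2)$ such that
\begin{equation}\label{super}
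\Delta\Psi+\V\Psi<0\quad\text{wherever }|P-1|\le\eta_1\text{ and }\Theta/u\le\eta_1 .
\end{equation}
At such a point $u^{-\e}=1+o(1)$, because $\e\log\Theta\to0$. With $z=1-u^{2/\nu}$, both $|\nabla b|^2$ and $|\nabla b|^2/P$ equal $z+O(\eta_1)$. Also $\Psi=u(1+O(\eta_1))$ and $|\nabla u|^2=\nu^2u^{2+2/\nu}|\nabla b|^2$. By \eqref{chib} and Lemma \ref{chi},
\begin{align*}
\Delta\Psi+\V\Psi&=\chi''|\nabla u|^2+V(\chi-u\chi')-\delta V\Psi+2\theta K\frac{|\nabla b|^2}P\Psi\\
&=\mathcal L\chi-\delta n\nu u^{1+4/\nu}+2\theta Kzu+O(\eta_1)(\Theta u^{4/\nu}+Ku)\\
&=-\mu\big(n\nu\Theta u^{4/\nu}+2\theta Kzu\big)+O(\eta_1)(\Theta u^{4/\nu}+Ku).
\end{align*}
We have $z\ge-C\eta_1$, and $Ku\le C\Theta u^{4/\nu}$ when $z\le1/2$. So the factor multiplying $-\mu$ is at least $c(\Theta u^{4/\nu}+Ku)$. This proves \eqref{super} for small $\eta_1$.

If $W_\beta<2\kappa u$, then $P^\theta=Z/u>1-C\omega-2\kappa$. For $\kappa$ and $s_0$ small, the hypotheses of \eqref{super} therefore hold at such a point, and Lemma \ref{Z} gives $\Delta W_\beta\le-\V W_\beta$. On this open set $\widetilde W_\beta$ is a minimum of two supersolutions. Near every other point it equals the superharmonic function $\kappa u$. This proves (ii).

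Finally, $(Z/\Psi)(o)\ge1-C\Theta$. If the maximum of $Z/\Psi$ on $\overline B_r$ were attained inside the ball, then $W_0<2\kappa u$ at that point. We would get $\Delta Z/Z\le\Delta\Psi/\Psi<-\V$ there, contrary to Lemma \ref{Z}. This proves (iii).
\end{proof}

\subsection{Comparison with the distance}
The next lemma excludes a second bubble near $o$.

\begin{lemma}\label{bubble}
There is a constant $s_1\in(0,s_0)$ such that $b\ge c(1+d)$ on $\overline B_{s_1\rho}$.
\end{lemma}

\begin{proof}
Let $\xi\in(0,1)$ be small, to be fixed at the end; until then the constants do not depend on $\xi$. Put $\beta=\xi^{2n}$. By \eqref{P} and Lemma \ref{barrier}(i), we can choose $s_1\le\xi$ so small that $32s_1<s_0$ and, on $B_{32s_1\rho}$,
\[
W_\beta\ge0,\qquad(1+\beta)\Psi\ge u,\qquad|\nabla b|\le1+\beta .
\]
On this ball $b\le C+(1+\beta)d$. Hence, for a suitable constant $C_0$,
\[
D:=(1+\xi)d^2+C_0/\xi-b^2\ge0 .
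\]
Since $b\ge c$, it suffices to prove that $b>\frac12(d-1/\xi)$ on $\overline B_{s_1\rho}$. Suppose not. Let $x$ be a point closest to $o$ where this fails, and put $r=d(x)>1/\xi$.

On $\partial B_r$ we have $b\ge\max(c,\frac12(r-1/\xi))\ge c\xi r$. By Lemma \ref{barrier}(iii), $W_\beta\le C\beta(\xi r)^{-\nu}$ at some point of $\partial B_r$. The function $\widetilde W_\beta$ is nonnegative and superharmonic on $B_{32r}$, so Lemma \ref{WH} gives
\[
\fint_{B_{8r}}\widetilde W_\beta\le C\beta(\xi r)^{-\nu}.
\]
On $B_{8r}$ we have $u\ge cr^{-\nu}$ and $(1-P)_+\le C(u-Z)_+/u\le C\widetilde W_\beta/u$. Therefore
\[
\fint_{B_{8r}}(1-P)_+^n\le\fint_{B_{8r}}(1-P)_+\le C\beta\xi^{-\nu}\le C\xi^n .
\]
Laplacian comparison gives $\Delta d^2\le2n+CKd^2$. With \eqref{b2}, this yields $\Delta D\le C\xi+2n(1-P)_+$ on $B_{8r}$. Since $D(o)\le C_0/\xi\le C_0\xi r^2$, Lemma \ref{WH} gives
\[
\fint_{B_{2r}}D\le C\xi r^2 .
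\]
But $d\ge0.9r$ and $b\le0.7r$ on $B(x,r/10)$, so $D\ge r^2/4$ there. By volume comparison this ball has volume at least $c\Vol B_{2r}$. For small $\xi$ this is a contradiction.
\end{proof}

Positivity of $u$ on the whole ball $B_R$ enters through the following bound.

\begin{lemma}\label{green}
For each fixed $s\in(0,1)$,
\[
u\ge m+d^{-\nu}-a_R-o(\Theta)\quad\text{uniformly on }\{s\rho\le d\le\rho\}.
\]
\end{lemma}

\begin{proof}
Let $G(r)=\nu\int_r^R(k^{-1}\sinh kt)^{1-n}dt$, so that $G(r)\le r^{-\nu}$. By Laplacian comparison, $G(d)$ is subharmonic on $B_R\setminus\{o\}$.

Fix a small $s'<s$. Since $|\nabla b|^2\le P$, \eqref{P} gives on $\partial B_{s'\rho}$
\[
u-m\ge\big(1-Cs'^{\,\nu/n}-o(1)\big)(s'\rho)^{-\nu}.
\]
The function $u-m$ is nonnegative and superharmonic on $B_R$. Hence $u-m\ge(1-Cs'^{\,\nu/n}-o(1))G(d)$ on $B_R\setminus B_{s'\rho}$. For $d\ge s\rho$ we have $G(d)\le s^{-\nu}\Theta$. As $s'$ is arbitrary, $u\ge m+G(d)-o(\Theta)$ on the stated annulus.

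If $n=3$, then $G(r)=k\coth kr-k\coth kR\ge r^{-1}-a_R$. If $n\ge4$, then $K\rho^2\to0$. Cutting the integral at $\min(R,L\rho)$ gives $G(d)\ge d^{-\nu}-R^{-\nu}-L^{-\nu}\Theta-o(\Theta)$ for every fixed $L>1$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{proposition}\label{key}
There is no bad sequence.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{s3}. Fix a large integer $L$, and put
\[
I=2nL,\qquad\beta=2^{-nI},\qquad r_i=2^{-i}\rho .
\]
The constants $c,C$ below do not depend on $L$. The terms $o(1)$, and how large $j$ must be, may depend on $L$. Write $W=W_\beta$ and $\widetilde W=\widetilde W_\beta$.

\emph{Step 1: the shift.} Choose a constant $s_2\le s_1$ so small that, on $\overline B_{s_2\rho}$, we have $u\ge4\Theta$, $b^2\le\rho^2/6$ and, if $n=3$, $2K|\chi_2(u)|\le\mu\Theta/2$. The last condition can be met because $K|\chi_2(u)|\le C\Theta^2/u$ when $n=3$. Put
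\[
a_*=c_1\e-a_K-3\mu\Theta,\qquad v=(u+a_*)^{-1/\nu}.
\]
Since $|a_*|\le2\Theta$, \eqref{P} and Lemma \ref{bubble} give
\begin{equation}\label{v}
c(1+d)\le b,\,v\le C(1+d)\quad\text{on }\overline B_{s_2\rho}.
\end{equation}
We claim that, for each fixed $s>0$,
\begin{equation}\label{shift}
d^{-\nu}+\mu\Theta\le u+a_*\le\Psi\quad\text{on }\{s\rho\le d\le s_2\rho\}.
\end{equation}
The first inequality follows from Lemma \ref{green} and \eqref{gap}. For the second, note that $u/\Theta$ is bounded above and below on this annulus. So Lemma \ref{chi} gives $\delta\chi_1(u)=c_1\e+o(\Theta)$, and also $K\chi_2(u)=a_K+o(\Theta)$ if $n\ge4$. As $a_K\le\Theta$, we get $\chi(u)\ge a_*$. For $n=3$ the same conclusion follows from the choice of $s_2$.

\emph{Step 2: a lower bound for $W$.} By Lemma \ref{barrier}(i), $W\ge0$ on $B_{s\rho}$ for some $s>0$ depending on $\beta$. On the rest of $B_{s_2\rho}$ we have $V=o(\rho^{-2})$ by \eqref{v}, and so $\V\le3\rho^{-2}$.

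Let $\Omega=\sup_{B_{s_2\rho}}W_-$. On $\{W<0\}$, Lemma \ref{barrier}(ii) and \eqref{b2} give $\Delta W\le3\rho^{-2}\Omega$ and $\Delta b^2\ge1$. Hence $W-3\rho^{-2}\Omega b^2$ is superharmonic on this set. On $\partial B_{s_2\rho}$ we have $W\ge-Z\ge-C\Theta$. The minimum principle gives $-\Omega\ge-C\Theta-\Omega/2$. Therefore
\begin{equation}\label{low}
\widetilde W\ge-C\Theta,\qquad\Delta\widetilde W\le C\Theta\rho^{-2}\qquad\text{on }B_{s_2\rho}.
\end{equation}

\emph{Step 3: summation over scales.} Fix $i_0$ with $2^{-i_0}\le s_2$. For $i_0\le i\le I$ put $\ell_i=\Theta^{-1}\inf_{B_{r_i}}\widetilde W$. This sequence is nondecreasing. By \eqref{low}, \eqref{v} and Lemma \ref{barrier}(iii),
\[
-C\le\ell_i\le C\beta2^{i\nu}\le C4^{-I}.
\]
For $i_0+2\le i\le I$, apply Lemma \ref{WH} to $\widetilde W-\Theta\ell_{i-2}$ on $B_{4r_i}$. We obtain
\begin{equation}\label{ei}
\fint_{B_{r_i}}\widetilde W_+\le C\Theta e_i,\qquad\text{where }e_i=\ell_i-\ell_{i-2}+4^{-i}\text{ and }\sum_{i=i_0+2}^Ie_i\le C .
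\end{equation}

On the annulus $B_{r_i}\setminus B_{r_{i+1}}$ the definition of $Z$ gives $(Z/(u+a_*))^{1/\theta}=|\nabla v|^2+o(1)$. By \eqref{shift}, $u+a_*-Z\le\min(W,2u)$ there. Thus
\[
(1-|\nabla v|^2)_+\le Cr_i^\nu\,\widetilde W_++o(1)\quad\text{on }B_{r_i}\setminus B_{r_{i+1}}.
\]
Let $\mathsf v=\Vol B_1$. Volume comparison gives $\Vol B_r\le C\mathsf vr^n$ for $1\le r\le\rho$. We use \eqref{ei} on the annuli, and the bound $(1-|\nabla v|^2)_+\le1$ on $B_{r_{I+1}}$. For $i_0+2\le p\le I$ this yields
\begin{equation}\label{def}
\int_{B_{r_p}}v^{1-n}(1-|\nabla v|^2)_+\le C\mathsf v\rho\Big(\sum_{i=p}^I2^{-i(n-1)}e_i+2^{-I}+o(1)\Big).
\end{equation}

\emph{Step 4: the level-set identity.} Let $L\le l<2L$, $t=r_l$ and $\zeta=\min(1,(2-v/t)_+)$. By \eqref{v}, $\zeta$ is compactly supported in $B_{r_{l-l_0}}$ for a constant $l_0$. We may assume $L\ge i_0+l_0+2$.

The vector field $v^{1-n}\nabla v=-\nabla u/\nu$ has divergence $Vu/\nu$. Hence, for every Lipschitz function $h$,
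\begin{equation}\label{id}
\frac1t\int_{\{t<v<2t\}}h\,v^{1-n}|\nabla v|^2=\int\zeta v^{1-n}\langle\nabla h,\nabla v\rangle+\frac1\nu\int\zeta hVu,
\end{equation}
where all integrals are taken inside $B_{s_2\rho}$. For $h=1$ the right side is at least $c\mathsf v$, because $\zeta=1$ and $Vu\ge c$ on $B_1$.

Now take $h=d-v$. On $\{t<v<2t\}$ the distance $d$ is comparable to $t$, and \eqref{shift} gives
\[
h\ge d-(d^{-\nu}+\mu\Theta)^{-1/\nu}\ge c\,\Theta t^{n-1}=c\rho\,2^{-l(n-1)}.
\]
So the left side of \eqref{id} is at least $c\mathsf v\rho\,2^{-l(n-1)}$. On the right side,
\[
\langle\nabla h,\nabla v\rangle\le|\nabla v|-|\nabla v|^2\le(1-|\nabla v|^2)_+ .
\]
Moreover $|h|Vu\le C(1+d)^{-n-1/2}$ by \eqref{v}, so the last integral in \eqref{id} is at most $C\mathsf v$. Combining these bounds with \eqref{def}, we find
\[
c\le\sum_{i=l-l_0}^I2^{(l-i)(n-1)}e_i+2^{l(n-1)-I}+o(1).
\]
Sum over $L\le l<2L$ and use \eqref{ei}. The result is
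\[
cL\le C+L4^{-L}+o(1).
\]
This is false if we first choose $L$ large and then let $j\to\infty$.
\end{proof}

It remains to arrange (B3). Let $u$ solve \eqref{LE} on a closed ball $\overline B(x_0,R)$. Let $x'$ maximize $\E_u^{1/2}\,(R-d(x_0,\cdot))^2$, and put $R'=R-d(x_0,x')$. Write $\E_u(x_0)=n\nu\lambda^2$ and $\E_u(x')=n\nu\lambda'^2$. Then
\begin{equation}\label{sel}
\lambda'R'^2\ge\lambda R^2,\qquad\lambda'R'\ge\lambda R,\qquad\lambda'\ge\lambda,
\end{equation}
and $\E_u\le16\,\E_u(x')$ on $B(x',R'/2)$. So (B3) holds on $B(x',R')\subset B(x_0,R)$ after normalizing at $x'$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem fails for some $\eta$ along a sequence with $\e\to0$. Decreasing $R$ slightly, we may assume that $u$ is defined on the closed ball. By \eqref{bal}, \eqref{sel} and the monotonicity of $a$,
\[
a(K/\lambda'^2,\lambda'R',\e)\le a(K/\lambda^2,\lambda R,\e)\le(1+\eta)^{-1/2}c_1\e .
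\]
Replacing the last argument of $a$ by $c_1\e$ changes it only by a factor $1+o(1)$. Normalize at $x'$ and take $m=0$. This produces a bad sequence with $\eta/4$ in place of $\eta$, contrary to Proposition \ref{key}.
\end{proof}

\section{The critical equation and sharpness}\label{s5}

\subsection{Proof of Theorem \ref{crit}}
We may again assume that $u$ is defined on the closed ball.

(i) Divide the asserted inequality by $M=(n\nu\lambda^2)^{\nu/4}$. Its right side is then a sum of two terms. The first is a constant times $(\lambda R^2)^{-\nu/2}$. The second is a nonincreasing function of $\lambda$, because $n\le5$. By \eqref{sel}, the right side does not increase when $(x_0,R)$ is replaced by $(x',R')$, and the infimum of $u$ does not decrease.

So if (i) fails for every constant, normalization at $x'$ gives a sequence satisfying (B3) with $(\inf u)/a_0\to\infty$. Here
\[
a_0=R^{-1}+\sqrt K,\qquad R^{-2}+K\log(e+1/K),\qquad R^{-3}+K
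\]
for $n=3,4,5$ respectively. Since $\inf u\le1$, we have $a_0\to0$. If $C_*=C_*(n)$ is large, then $\Theta=C_*a_0$ satisfies $\Theta\ge2a(K,R,\Theta)$. Taking $m=\Theta$ in (B1) gives a bad sequence, which is impossible.

(ii) We may assume $\eta<1$. If (ii) fails, there is a sequence with $\lambda R\to\infty$ that violates the inequality. After normalization at $x'$, \eqref{sel} gives
\[
\inf u>(1+\eta)(\lambda\lambda'R^2)^{-\nu/2}\ge(1+\eta)(\lambda'R')^{-\nu}.
\]
Taking $m=(1+\eta)(\lambda'R')^{-\nu}$ in (B1) again gives a bad sequence.\qed

\subsection{Examples and sharpness of the estimates}
In the model space put
\[
S(r)=\frac{\sinh kr}k,\qquad w=S^{n-1},\qquad Y(r)=\int_0^rw,\qquad J=(n-1)\Big(\frac{S'Y}{Sw}-\frac1n\Big).
\]
Since $(S^n/S')'\le nw$, we have $J\ge0$, with strict inequality when $Kr>0$. Taylor expansion gives
\[
J=\frac{Kr^2}{n(n+2)}+O(K^2r^4)\qquad\text{for }Kr^2\le1 .
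\]
Let $U$ be a radial solution of \eqref{N} that is positive on $[0,r)$. Its flux $f(r)=-wU'=\int_0^rVUw$ is increasing. Differentiation verifies the Pohozaev identity (compare \cite{BFG})
\begin{equation}\label{poh}
Y\Big(\frac{U'^2}2+\frac{n\nu U^{\alpha+1}}{\alpha+1}\Big)-\frac{Uf}{\alpha+1}=\int_0^r\Big(\frac\delta{\alpha+1}-J\Big)U'^2w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take any sequence of ground states with $\e\to0$, and normalize them at the center, so that $U(0)=1$. By \eqref{bal} it suffices to show that
\begin{equation}\label{goal}
c_1\e\ge(1-o(1))\,a(K,R,\e).
\end{equation}
Let $E=\int_0^RU'^2w=n\nu\int_0^RU^{\alpha+1}w$. At $r=R$, identity \eqref{poh} reads
\begin{equation}\label{poh2}
\frac{\delta E}{\alpha+1}=\int_0^R\frac{Jf^2}w+\frac{Y(R)f(R)^2}{2w(R)^2}.
\end{equation}
Since $V\le n\nu$, the first Dirichlet eigenvalue of the ball is at most $n\nu$. It is also at least $c(K+R^{-2})$, so $K\le C$ and $R\ge c$. Minimality, tested with a fixed function, gives $E\le C$. Moreover $f(r)\ge cr^n$ for $r\le c$. Thus \eqref{poh2} gives $K\le C\e$, and then $R\to\infty$.

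It follows that $U\to U_0=(1+r^2)^{-\nu/2}$ in $C^1_{\rm loc}$, and that $f\to\nu r^n(1+r^2)^{-n/2}$ locally uniformly. The function $U_0$ is extremal for the Euclidean Sobolev inequality. Testing with its truncations gives
\[
E\le\int_0^\infty U_0'^2r^{n-1}dr+o(1)=\frac{n\nu\Be}2+o(1).
\]
As $f$ is increasing, $f(R)\ge\nu-o(1)$. So \eqref{poh2} becomes
\begin{equation}\label{poh3}
(1+o(1))\,c_1\e\ge2n\int_0^R\frac Jw\Big(\frac f\nu\Big)^2+\frac{nY(R)}{w(R)^2}.
\end{equation}
The last term is at least $R^{-\nu}-CKR^{2-\nu}$. This follows by expansion if $KR^2\le1$, and is trivial otherwise.

If $n\ge5$, Fatou's lemma bounds the first term on the right of \eqref{poh3} from below by
\[
(1-o(1))\frac{2K}{n+2}\int_0^\infty\frac{r^{n+3}}{(1+r^2)^n}\,dr=(1-o(1))c_2K .
\]
Since $KR^{2-\nu}=o(K)$, this proves \eqref{goal}.

If $n=4$, then \eqref{poh3} gives $R\ge c\,\e^{-1/2}$. For $r\le c\,\e^{-1/2}$ we have $J/w\ge(1-CKr^2)K/(24r)$. Integrate over $[T,c\,\e^{-1/2}]$ with $T$ fixed, and let $T\to\infty$ afterwards. This bounds the first term from below by $(1-o(1))\frac K6\log\frac1\e$, and \eqref{goal} follows.

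If $n=3$, put $G=k\coth kr-k\coth kR$. Then $(3Y/w^2-G)'=-6J/w$, and $3Y/w^2-G\to k\coth kR$ as $r\to0$. Hence
\[
6\int_0^R\frac Jw+\frac{3Y(R)}{w(R)^2}=k\coth kR .
\]
A fixed interval $[0,T]$ contributes only $O(KT)=o(k)$ to the integral. On $[T,R]$ we have $f/\nu\ge T^3(1+T^2)^{-3/2}-o(1)$. Letting $T\to\infty$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The number $\Lambda_n$ is comparable to $\e^{-2/\nu}R^{-2}+\sigma_n(\e)K$, with constants depending only on $n$. For the upper bound, apply Theorem \ref{main} on $B(x,R)$ for each $x\in B(x_0,R)$. For sharpness, apply Theorem \ref{sharp} to the model ball of radius $2R$.
\end{proof}

\begin{example}\label{ex}
Let $n\ge5$, $\alpha=p_S$ and $K=1$. Let $U$ be the radial solution of \eqref{N} on hyperbolic space with $U(0)=M\ge1$. Since $\delta=0$, identity \eqref{poh} rules out a first zero, so $U>0$ everywhere. We claim that
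\[
\inf_{B(o,1)}U\ge\begin{cases}c(n)M^{-1/3},&n=5,\\ c(n),&n\ge6.\end{cases}
\]

Let $r\le1$ and $t=U(r)$. By \eqref{poh} and Hardy's inequality,
\[
t f(r)\ge c\int_0^rU'^2s^{n+1}ds\ge c\int_0^r(U-t)^2s^{n-1}ds .
\]
On $[0,r]$ we have $t\le U\le M$, so $U^\alpha\le Ct^\alpha+C\max(M^{\alpha-2},t^{\alpha-2})(U-t)^2$. Integrating, we get
\[
f(r)\le Ct^\alpha r^n+Ct\max(M^{\alpha-2},t^{\alpha-2})f(r).
\]
Put $t_0=c_0\min(1,M^{2-\alpha})$ with $c_0=c_0(n)$ small. If $t\le t_0$, the last term can be absorbed, which gives $|U'(r)|\le Ct_0^\alpha$. Therefore $U(1)\ge t_0-Ct_0^\alpha\ge t_0/2$. This proves the claim, because $\alpha=7/3$ for $n=5$ and $\alpha\le2$ for $n\ge6$.

Thus Theorem \ref{crit}(i) has the optimal growth in $M$ when $n=5$. For $n\ge6$ and $K>0$, no $\sup\times\inf$ inequality holds.
\end{example}

\end{document}
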